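\documentclass[preprint,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Formation and evaporation of a photon condensate in a plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time kinetics of photons that acquire a mass in a plasma and exchange energy with its electrons by Compton scattering. We use a Kompaneets equation that conserves the photon number $N$ and has the Bose-Einstein equilibria of the massive gas. We prove that every initial spectrum relaxes exponentially to the equilibrium fixed by $N$ alone. Above the critical number $N_c$ a permanent condensate appears in finite time, and below $N_c$ any condensate disappears in finite time. The evaporation rate never exceeds $a^2$ in Compton units, where $a=\hbar\omega_p/T_e$, and this bound is attained. For $N\ge N_c$ we find the optimal relaxation rate $\lambda$, which approaches $6a/\pi^2$ in a dilute plasma. On both sides of the threshold, the longest transition time is $\lambda^{-1}\ln(1/|N-N_c|)+O(1)$. Finally, we give a brightness condition under which bremsstrahlung cannot prevent the onset of condensation.
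\end{abstract}

\maketitle

\section{Introduction}

Light can undergo Bose-Einstein condensation when its spectrum has a lowest mode and its thermalization preserves the number of quanta. Both conditions have been met in dye-filled microcavities \cite{klaers}. A plasma meets them without mirrors, since waves are cut off at the plasma frequency $\omega_p$ and Compton scattering conserves photons. The accumulation of scattered photons at low frequency was predicted by Zel'dovich and Levich \cite{zl} from the Kompaneets equation \cite{komp}.

Mendon\c{c}a and Ter\c{c}as \cite{mt} included the photon mass in this picture. They calculated the critical temperature, and their simulations of a modified Kompaneets equation suggested that hot radiation condenses in about one Compton time. Later works developed the equilibrium theory \cite{mati}, added dispersion and collective effects to the kinetic equation \cite{mf}, and simulated related regimes \cite{pv,guo}. These studies do not prove that the massive photon gas reaches the condensed equilibrium, or establish how long this takes.

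Rigorous results are available for two neighboring problems. For massless photons, Escobedo, Herrero and Vel\'azquez \cite{ehv} found solutions that lose photons through zero frequency. Ballew {\it et al.} \cite{billp} proved convergence to a Bose-Einstein spectrum and showed that the loss is irreversible. It can occur even below the critical number, so the final state depends on the history of the gas. For the Kaniadakis-Quarati model of massive bosons and its analogs, Carrillo, Hopf and Rodrigo \cite{chr} and Hopf \cite{hopf} proved finite-time condensation and convergence to equilibrium, without a rate. For that model, Sopik, Sire and Chavanis \cite{ssc} had obtained exponential relaxation and a logarithmic divergence of the collapse time by formal asymptotics. The plasma problem differs from both. Its photons are massive, but their diffusion coefficient vanishes at the cut-off, together with the group velocity.

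Here we solve the plasma problem for arbitrary isotropic initial spectra and any $\omega_p>0$. We show that the photon mass makes condensation reversible and restores the thermodynamic threshold. We then go beyond the qualitative convergence results just described, by proving the optimal relaxation rate of the condensed gas and a two-sided logarithmic law for the transition times. We also find a maximal evaporation rate, which gives the exact lifetime of a pure subcritical condensate in a dilute plasma. As in Refs.~\cite{chr,hopf}, our main tool is the comparison principle for the cumulative spectrum.

In Sec.~\ref{s2} we obtain the kinetic equation, and in Sec.~\ref{s3} we construct its solutions, including the condensate. Evaporation is treated in Sec.~\ref{s4}. The slowest mode of the critical gas is found in Sec.~\ref{s5}. It is used to prove relaxation in Sec.~\ref{s6} and to calculate the transition times in Sec.~\ref{s7}. Absorption is considered in Sec.~\ref{s8}, and Sec.~\ref{s9} contains the conclusions.

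\section{Plasma kinetic equation}
\label{s2}

We consider isotropic radiation in a uniform nonrelativistic plasma with electron density $n_e$ and fixed temperature $T_e$. Wave numbers $k$ are measured in units of $T_e/\hbar c$, and time in units of $t_C=m_ec/n_e\sigma_TT_e$, where $\sigma_T$ is the Thomson cross section. The photon energy in units of $T_e$ and the group velocity in units of $c$ are
\begin{equation}
x=\sqrt{k^2+a^2},\qquad v=k/x,\qquad a=\hbar\omega_p/T_e>0 .
\end{equation}
A photon scatters at the rate $n_e\sigma_Tcv$. Each event produces a Doppler shift of $x$ with variance $2k^2T_e/m_ec^2$, so the diffusion coefficient in $x$ is $vk^2$. The density of states is $k^2dk=kx\,dx$. Detailed balance then fixes the drift, and the occupation number $f$ obeys
\begin{equation}
\partial_tf=\frac1{k^2}\,\partial_k\!\left[h\,k^4\left(\frac1v\,\partial_kf+f+f^2\right)\right].
\label{kin}
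\end{equation}
This argument gives $h=1$. Collective effects modify the scattering near $\omega_p$ \cite{mf,coll}, so we allow any smooth $h(k)$ on $[0,\infty)$ with $0<h_-\le h\le h_+$. Equation (\ref{kin}) is our model, and we claim no novelty for including dispersion in it. Everything proved below concerns this model.

The equation of Ref.~\cite{mt} is different. In our notation it reads $\partial_tf=vk^{-2}\partial_k[k^4(v\,\partial_kf+f+f^2)]$, and its conserved quantity is $\int kxf\,dk$ instead of the photon number. For a Bose-Einstein distribution its bracket equals $a^2k^4f(1+f)/x^2$, so such a distribution is not stationary. Equation (\ref{kin}) corrects both defects.

In terms of the spectrum $n=k^2f$, with a prime denoting $\partial_k$, we have
\begin{equation}
\partial_tn=(hJ[n])',\qquad J[n]=Dn'+bn+n^2,\qquad D=kx,\quad b=k^2-2x .
\label{cons}
\end{equation}
The flux $J$ vanishes for
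\begin{equation}
n_\mu=k^2f_\mu=\frac{k^2}{e^{x-a+\mu}-1},\qquad 0\le\mu\le\infty ,
\end{equation}
where $\mu$ is the distance of the chemical potential from the cut-off. We write $n_c$ for the critical spectrum, $\mu=0$. Notice that $n_c(0)=2a$, whereas $n_\mu(0)=0$ for $\mu>0$. We also define
\begin{equation}
U_\mu(k)=\int_k^\infty n_\mu\,ds,\qquad N_\mu=U_\mu(0),
\end{equation}
and write $U_c$ and $N_c$ when $\mu=0$. The critical number $N_c$ is finite and tends to $2\zeta(3)$ as $a\to0$.

Below, $C$ denotes positive constants that depend only on $a$ and $h$ unless stated otherwise. The symbol $\asymp$ means that a ratio lies between two such constants.

\section{Condensed solutions}
\label{s3}

The initial state consists of a condensate $m(0)\ge0$ and an integrable spectrum $n(k,0)\ge0$, with total number $N=m(0)+\int_0^\infty n(k,0)\,dk>0$. The number of photons above $k$, $U(k,t)=\int_k^\infty n\,ds$, satisfies
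\begin{equation}
\partial_tU=hF[U],\qquad F[U]=DU''+bU'-(U')^2=-J[n].
\label{U}
\end{equation}
This equation on $k>0$ does not say how the condensate couples to the gas. For instance, it admits $n_\mu$ with $\mu>0$ together with a frozen condensate (compare Ref.~\cite{hopf}). We fix the coupling by conserving photons above an infrared cut-off, which is then removed.

We call $V$ a subsolution if $\partial_tV\le hF[V]$, and a supersolution if the reverse holds. On a compact rectangle in $k>0$, a subsolution minus a supersolution is largest at the initial time or on the two sides. To see this, subtract a small positive multiple of $t$ from the difference. At an interior maximum the first derivatives agree and the second derivatives are ordered, which is a contradiction. The argument also applies if one function is only $C^1$, with a jump in its second derivative along a curve.

We solve Eq.~(\ref{U}) on $\epsilon<k<1/\epsilon$ with reflecting ends,
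\begin{equation}
U_\epsilon(\epsilon,t)=N,\qquad U_\epsilon(1/\epsilon,t)=0 .
\end{equation}
The initial values are smooth, nonincreasing and constant near both ends. They converge to $U(k,0)$ uniformly on $[k_0,1/\epsilon]$ for each $k_0>0$. The maximum principle gives $0\le U_\epsilon\le N$.

We now use the classical theory of uniformly parabolic equations with smooth coefficients and quadratic growth in the gradient (Ref.~\cite{lsu}, Chaps.~V and VI). For these equations, a bound on the solution implies global smooth solvability of the Dirichlet problem with smooth compatible data. It also implies interior bounds on all derivatives, and a local modulus of continuity at $t=0$ determined by the data. The function $-U_\epsilon'$ solves a linear parabolic equation and is nonnegative initially and at both ends, so it stays nonnegative.

To control the tail, choose $K_0$ such that $kx/2-k^2+2x\le-k^2/4$ for $k\ge K_0$. For $V=Ae^{-\alpha k}$ with $0\le\alpha\le1/2$, we then have $hF[V]\le-h_-\alpha k^2V/4$ on $k\ge K_0$. Take $\alpha=\min(t,1)/2$ and $A=N\exp[\max(K_0/2,2/h_-)]$. Wherever $V<N$ we have $k>K_0$ and $\alpha k>2/h_-$, so $V$ is a supersolution there. Hence
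\begin{equation}
U_\epsilon(k,t)\le CNe^{-k/2}\qquad(t\ge1).
\label{tail}
\end{equation}
For $k\ge K\ge K_0$, the supersolution $U_\epsilon(K,0)+Ne^{-(k-K)/2}$ controls the tail at all times.

A subsequence of $U_\epsilon$ therefore converges to a solution $U$ of Eq.~(\ref{U}). It is smooth for $k,t>0$, takes the initial values continuously, is nonincreasing in $k$, and vanishes as $k\to\infty$ uniformly in $t$. Any such limit obeys
\begin{equation}
U\le U_\epsilon+o(1)
\label{max}
\end{equation}
uniformly for $\epsilon\le k\le1/\epsilon$ and $t\ge0$, because this holds initially and at both ends. Any two limits thus bound each other, and the limit is unique. We define
\begin{equation}
n=-U',\qquad m(t)=N-U(0^+,t)\ge0 ,
\end{equation}
so that $m+\int n\,dk=N$ at all times.

Applying the maximum principle on $[\epsilon,1/\epsilon]$, and using Eq.~(\ref{max}) in the first case, we obtain two comparison rules. They hold on any time interval starting at $t_0\ge0$.

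(a) Let $V\le N$ be a subsolution on $0<k<K$ with $V\le U$ at $t_0$. If $V\le0$ at $k=K$, then $V\le U$. For $K=\infty$, the last condition is understood as a uniform upper limit.

(b) Let $V\ge0$ be a supersolution on $k>0$ with $V\ge U$ at $t_0$. If $\liminf_{k\to0}V\ge N$ uniformly in time, then $V\ge U$.

\section{Condensate evaporation}
\label{s4}

\subsection{Maximal rate}

Let $\bar n(k)$ be the average of $n$ over $[t_0,t_1]$, with $t_0>0$. The average of $n^2$ is at least $\bar n^2$, so Eq.~(\ref{U}) gives
\begin{equation}
D\bar n'\le-(\bar n^2+b\bar n+q),\qquad q(k)=\frac{U(k,t_1)-U(k,t_0)}{h(k)(t_1-t_0)} .
\end{equation}
Suppose that $q(0^+)>a^2$. Since $b(0)=-2a$, there are $\kappa,k_1>0$ such that $z^2+bz+q\ge2\kappa(1+z^2)$ for all real $z$ and all $k<k_1$. In particular $(\arctan\bar n)'\le-\kappa/D$. As $D\simeq ak$, we can choose $k_0$ with $\kappa\int_{k_0}^{k_1}dk/D>\pi$, which is impossible for an arctangent.

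The case $t_0=0$ is excluded in the same way. Replacing $t_0$ by a small positive time changes $q$ arbitrarily little on $[k_0,k_1]$. We conclude that every solution satisfies
\begin{equation}
m(t_1)\ge m(t_0)-h(0)\,a^2\,(t_1-t_0),\qquad 0\le t_0<t_1 .
\label{evap}
\end{equation}

\subsection{Finite lifetime}

Consider a mixture of two equilibria, $p=\theta n_c+(1-\theta)n_\nu$, with $0<\theta<1$ and $0<\nu\le\infty$. Because $J$ is quadratic,
\begin{equation}
J[p]=-\theta(1-\theta)(n_c-n_\nu)^2 .
\end{equation}
For finite $K$ we define
\begin{equation}
j=\theta(1-\theta)\min_{[0,K]}h\,(n_c-n_\nu)^2>0,\qquad S=\int_0^Kp\,dk .
\end{equation}
The function $jt-\int_0^kp\,ds$ is a subsolution on $(0,K)$. It is nonpositive at $t=0$. While $jt\le\min(N,S)$, it is at most $N$ and is nonpositive at $k=K$. Rule (a) gives, for every solution and every $t_0\ge0$,
\begin{equation}
U(k,t_0+t)\ge jt-\int_0^kp\,ds\qquad\bigl(k<K,\ \ jt\le\min(N,S)\bigr).
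\label{fill}
\end{equation}
If $N<N_c$, we can arrange that $S\ge N$. Letting $k\to0$, and using that $t_0$ is arbitrary, we find
\begin{equation}
m(t)\le\max(N-jt,0)\qquad\text{for all }t\ge0 .
\label{life}
\end{equation}
A subcritical condensate thus vanishes in finite time and never returns.

The two bounds coincide in a dilute plasma. Let $h=1$, $\theta=1/2$ and $N<2\zeta(3)$. Fix $\nu$ small and $K$ large, so that $S>N$ at $a=0$ and hence for all small $a$. Put $y=x-a$, so that $k^2=y(y+2a)$, and let $\beta=1/2+1/\nu$. The inequalities $y/(e^y-1)\ge1-y/2$ and $e^{y+\nu}-1\ge\nu$ give
\begin{equation}
n_c-n_\nu\ge(y+2a)(1-\beta y)=2a+y(1-2a\beta-\beta y).
\end{equation}
This is at least $2a$ when $a\le1/(4\beta)$ and $y\le1/(2\beta)$. On $1/(2\beta)\le y\le K$, the difference $n_c-n_\nu$ converges uniformly to a positive function as $a\to0$.

Therefore $j=a^2$ for all $a$ below some $a_0(N)>0$. For a pure initial condensate, $m(0)=N$, Eqs.~(\ref{evap}) and (\ref{life}) now yield the exact law
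\begin{equation}
m(t)=\max(N-a^2t,0).
\label{exact}
\end{equation}
The bound (\ref{evap}) is attained, and the longest lifetime among all states of number $N$ is exactly $N/a^2$. Its divergence as $a\to0$ agrees with the irreversibility found for massless photons \cite{billp}.

\section{Critical mode}
\label{s5}

Deviations from an equilibrium obey the exact relation
\begin{equation}
F[U_\mu+w]=L_\mu w-(w')^2,\qquad L_\mu w=Dw''+(b+2n_\mu)w'=DP_\mu\left(\frac{w'}{P_\mu}\right)',
\label{lin}
\end{equation}
where $P_\mu=k^2f_\mu(1+f_\mu)$. We introduce
\begin{equation}
\varphi_\mu(k)=\int_k^\infty P_\mu\,ds=-\partial_\mu U_\mu,\qquad\rho_\mu=\frac1{hDP_\mu},
\end{equation}
and omit the subscript when $\mu=0$. We also set $R(k)=\int_0^k\rho\,ds$.

For small $k$ we have $P\simeq4a^2/k^2$, $\varphi\simeq4a^2/k$ and $\rho\simeq k/[4a^3h(0)]$. For $k\ge1$ we have $P\asymp\varphi\asymp U_c\asymp k^2e^{-k}$. Consequently $L\varphi=0$, $\varphi(0^+)=\infty$, and $\int_0^\infty\rho\varphi\,dk=\int_0^\infty PR\,dk$ is finite.

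\subsection{Eigenvalue problem}

The solution of $hL\psi_z=-z\psi_z$ that is regular at the origin satisfies
\begin{equation}
\psi_z(k)=1-z\int_0^kP(s)\int_0^s\rho\,\psi_z\,ds'\,ds .
\end{equation}
The kernel of this Volterra equation is bounded by the integrable function $\rho\varphi$. Its iteration series therefore converges uniformly on $[0,\infty]$ and is continuous in $z$. If $z>0$ and $\psi_z>0$ on $[0,\infty]$, then $\psi_z$ decreases, and
\[
\psi_z(k)\ge\psi_z(k)-\psi_z(\infty)\ge z\,\varphi(k)R(k)\,\psi_z(k).
\]
Positivity must thus fail at a first value $z=\lambda>0$. The function $\psi=\psi_\lambda$ decreases strictly from $1$ to $0$, and
\begin{equation}
hL\psi=-\lambda\psi,\qquad\psi(k)=\lambda\int_k^\infty PI\,ds,\qquad I(k)=\int_0^k\rho\psi\,ds .
\label{eig}
\end{equation}
Setting $k=0$ and using $I\le R$, we obtain bounds of the familiar Hardy type \cite{muck},
\begin{equation}
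\sup_k\varphi(k)R(k)\le\frac1\lambda\le\int_0^\infty PR\,dk .
\label{bounds}
\end{equation}

Integration by parts gives $\psi=\lambda\varphi I+\lambda\int_k^\infty\rho\varphi\psi\,ds$. For large $k$ the last term is at most $\psi/2$. Then $I'\le2\lambda\rho\varphi I$, so $I$ is bounded. Together with $\psi'=-\lambda PI$ and the behavior at small $k$, this shows that, for all $k>0$,
\begin{equation}
\psi\asymp U_c,\qquad|\psi'|\le C\psi,\qquad\varphi\le C(1+1/k)\,\psi,\qquad h(0)\,a\,|\psi'(0^+)|=\lambda/2 .
\label{psi}
\end{equation}

\subsection{Dilute plasma}

Let $h=1$ and $a\le1$. The function $\chi(y)=[2\sinh(y/2)/y]^2$ increases from $1$, and $\int_0^\infty dy/\chi=\pi^2/3$. In the variable $y=x-a$,
\begin{equation}
P=\frac{y+2a}{y\,\chi(y)},\qquad R=\int_0^y\frac{\chi(u)\,du}{(u+2a)^2}\ge R_0\equiv\frac{y}{2a(y+2a)} .
\end{equation}
We have $PR_0=1/(2a\chi)$. Since $u/(u+2a)$ increases with $u$,
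\begin{equation}
P(R-R_0)\le\frac1{\chi(y)}\int_0^y\frac{\chi(u)-1}{u^2}\,du\le\frac{C}{(1+y)^2},
\end{equation}
with $C$ independent of $a$. As $y\ge k-a$, the upper bound in Eq.~(\ref{bounds}) is at most $\pi^2/(6a)+O(1)$.

For the lower bound we take $k=\sqrt a$, where $R\ge(1-2\sqrt a)/(2a)$. The inequality $P\ge1/\chi(k)$ gives $\varphi(\sqrt a)\ge\pi^2/3-\sqrt a$. Hence
\begin{equation}
\lambda=\frac{6a}{\pi^2}\left[1+O(\sqrt a)\right].
\label{dilute}
\end{equation}
In physical units the leading relaxation time is $\pi^2m_ec/(6n_e\sigma_T\hbar\omega_p)$, which does not depend on the temperature.

\section{Relaxation to equilibrium}
\label{s6}

\subsection{Condensed gas}

Let $\xi=e^{-k/3}$. The ratio $hL\xi/\xi$ is bounded on bounded intervals and tends to $-\infty$ at infinity. Using Eq.~(\ref{psi}), we can choose $B$ such that
\[
hL\xi\le-3\lambda\xi+B\psi,\qquad h(c\psi'+d\xi')^2\le B(c^2\psi+d^2\xi)
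\]
for all numbers $c$ and $d$. We define
\begin{equation}
Z(k,t)=\left(2e^{-\lambda t}-e^{-2\lambda t}\right)\psi+\frac{\lambda}{2B}\,e^{-2\lambda t}\xi .
\end{equation}
It obeys $Z(k,0)\asymp\xi$ and $Z+|Z'|\le Ce^{-\lambda t}\xi$. Direct substitution gives
\begin{equation}
\partial_tZ-hLZ\ge\frac\lambda2\,e^{-2\lambda t}\left(\psi+\frac\lambda B\,\xi\right)\ge\sigma h(Z')^2
\label{Z}
\end{equation}
for $0<\sigma\le\min(\lambda/8B,2)$. Since $n_c(0)=2a>0$, we can fix $\sigma$ so small that, in addition,
\begin{equation}
\sigma[Z(0,t)-Z(k,t)]\le\int_0^kn_c\,ds\qquad\text{for all }k,t\ge0.
\label{top}
\end{equation}

By Eqs.~(\ref{lin}) and (\ref{Z}), the function $U_c+CNZ(k,t-1)+\kappa\varphi$ is a supersolution for every $\kappa>0$. It diverges at $k=0$, and by Eq.~(\ref{tail}) it exceeds $U$ at $t=1$ if $C$ is large. We apply rule (b) and let $\kappa\to0$. For any $N$, this gives
\begin{equation}
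U\le U_c+CNe^{-\lambda t},\qquad m(t)\ge N-N_c-CNe^{-\lambda t}.
\label{upper}
\end{equation}
For $t\le1$ these bounds follow from $U\le N$.

For the opposite inequality we use Eq.~(\ref{fill}) with $\nu=\infty$, for which $S<N_c$. If $N\ge S$, then after the time $t_f=S/j$ we have $U\ge\theta\max[U_c(k)-U_c(K),0]$. Since $U_c\le C\xi^2$, it follows that
\begin{equation}
U_c(k)-U(k,t_0+t_f)\le(1-\theta)U_c(k)+\sqrt{U_c(k)U_c(K)}\le\sigma Z(k,0),
\end{equation}
provided $\theta$ is close to $1$ and $K$ is large. These choices, and hence $S$ and $t_f$, depend only on $a$ and $h$.

By Eq.~(\ref{Z}), $U_c-\sigma Z$ is a subsolution, and by Eq.~(\ref{top}) it is largest at $k=0$. Rule (a) gives
\begin{equation}
U(k,t_0+t_f+t)\ge U_c(k)-\sigma Z(k,t)
\label{lower}
\end{equation}
for as long as $N_c-\sigma Z(0,t)$ stays below or equal to $N$. When $N\ge N_c$ this is no restriction. Combining the two bounds, we find that every solution with $N\ge N_c$ satisfies
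\begin{equation}
\sup_{k>0}|U(k,t)-U_c(k)|\le CNe^{-\lambda t},\qquad|m(t)-(N-N_c)|\le CNe^{-\lambda t}.
\label{main}
\end{equation}
In particular, for $N>N_c$ a condensate is present at all times $t>\lambda^{-1}\ln[CN/(N-N_c)]$.

The exponent cannot be improved. Fix $0<\eta<1$, and call an initial state {\it cold} if $U(k,0)\le(1-\eta)U_c(k)$. A pure condensate is an example. By Eq.~(\ref{psi}), there is $c_0>0$ with $c_0\psi\le\eta U_c$. Rule (b), applied to $U_c-c_0e^{-\lambda t}\psi+\kappa\varphi$ with $\kappa\to0$, shows that cold states of any number $N$ obey
\begin{equation}
m(t)\ge N-N_c+c_0e^{-\lambda t}.
\label{cold}
\end{equation}

\subsection{Normal gas}

Now let $N=N_\mu<N_c$, and allow the constants to depend on $\mu$. The function $G(k)=P_\mu(k)\int_1^k\rho_\mu\xi\,ds$ is nonnegative for $k\ge1$ and satisfies $|G|\le C\xi$. Indeed, $P_\mu\asymp k^2$ and $\rho_\mu\asymp k^{-3}$ near zero, while $G\asymp k^{-2}\xi$ near infinity.

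For large enough $A$, the function $\Xi_1=\int_k^\infty(G+AP_\mu)\,ds$ is therefore nonnegative, and it solves $hL_\mu\Xi_1=-\xi$. Choose $B_1\ge1$ with $hL_\mu\xi\le(B_1-1)\xi$, and put $\Xi=\xi+B_1\Xi_1$. Then, for some $\lambda_\mu>0$,
\begin{equation}
\Xi\asymp\xi,\qquad|\Xi'|\le C\xi,\qquad hL_\mu\Xi\le-\xi\le-2\lambda_\mu\Xi .
\end{equation}
By Eq.~(\ref{lin}), $U_\mu+ce^{-\lambda_\mu t}\Xi$ is a supersolution for every $c>0$, and $U_\mu-ce^{-\lambda_\mu t}\Xi$ is a subsolution for small $c>0$. The first is at least $N$ at $k=0$, and for large $c$ it exceeds $U$ at $t=1$ by Eq.~(\ref{tail}). The second never exceeds $N$.

To place the subsolution below $U$, we use Eq.~(\ref{fill}) with $\nu=\mu$, a small $\theta$, and $K$ chosen so that $S=N$. At the time $N/j$ this gives $U_\mu-U\le\theta N_c$ for $k<K$. The same bound holds for $k\ge K$, because $U_\mu(K)\le\theta N_c$. Thus $U_\mu-U\le\min(\theta N_c,U_\mu)\le C\sqrt\theta\,\Xi$, which is as small as required. Rules (a) and (b) now yield
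\begin{equation}
\sup_{k>0}|U(k,t)-U_\mu(k)|\le Ce^{-\lambda_\mu t}.
\label{sub}
\end{equation}

In both phases, $w=U-U_\mu$ solves the linear equation $\partial_tw=h[Dw''+(b+n+n_\mu)w']$. Interior estimates show that $n\to n_\mu$ at the same exponential rate on compact subsets of $k>0$. The integrals of these nonnegative functions also converge, so $n\to n_\mu$ in $L^1$ by Scheff\'e's lemma.

The final state therefore depends only on $N$. Consider, for example, an initial Bose-Einstein spectrum of temperature $T_\gamma$ with its chemical potential at the cut-off. It has $N>N_c$ exactly when $T_\gamma>T_e$. The criterion suggested numerically in Ref.~\cite{mt} is thus proved for Eq.~(\ref{kin}).

\section{Transition times}
\label{s7}

We now approach the threshold at fixed $a$ and $h$, and write
\begin{equation}
\delta=|N-N_c|,\qquad t_\delta=\lambda^{-1}\ln(1/\delta).
\end{equation}
Constants may depend on $\eta$, but not on $\delta$, which is assumed small.

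\subsection{Disappearance of the condensate}

Let $N=N_c-\delta$, with $N\ge S$ and $\delta<\sigma Z(0,0)$, where $S$ is the number used in Eq.~(\ref{lower}). That equation holds up to the first time $T$ at which $\sigma Z(0,T)=\delta$, and $T\le t_\delta+C$. At that time it gives $U(0^+,t_0+t_f+T)\ge N$. Since $t_0$ is arbitrary, every solution has $m(t)=0$ for $t\ge t_\delta+C$. On the other hand, Eq.~(\ref{cold}) shows that cold states have $m(t)>0$ for $t\le t_\delta-C$.

\subsection{Appearance of the condensate}

Let $N=N_c+\delta$. By Eq.~(\ref{upper}), every solution has $m(t)>0$ for $t\ge t_\delta+C$. To show that this delay occurs, we construct a subsolution that equals $N$ at $k=0$.

The function $U_c+c\psi$ cannot serve, because its value at the origin changes with $c$. We flatten the mode near the origin and let the chemical potential absorb the difference. For a small amplitude $c$, and a constant $Y$ to be chosen, we put $r=Yc$ and
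\begin{equation}
W(k;c)=c\int_{\max(k,r)}^\infty|\psi'(s)|\left(1-\frac rs\right)ds .
\end{equation}
This function is $C^1$, is constant on $k\le r$, and obeys $W\le c\psi$. From Eq.~(\ref{psi}) we have $\int_k^\infty|\psi'|\,ds/s\le C\ln(1/r)\,\psi(k)$ for $k\ge r$. For small $c$, it follows that $c/2\le W(0;c)\le c$ and
\begin{equation}
0<\left[1-Cr\ln(1/r)\right]\psi(k)\le\partial_cW(k;c)\le1\qquad(k\ge r).
\label{Wc}
\end{equation}

Let the amplitude obey $\dot c=-\lambda c(1+\sqrt c)$, with $c(0)=c_0\le1$. Then $\sqrt c/(1+\sqrt c)$ decays as $e^{-\lambda t/2}$, so $c(t)\ge c_0e^{-\lambda t}/4$. While $c\ge4\delta$, we define $\mu(t)>0$ and $V$ by
\begin{equation}
N_\mu+W(0;c)=N,\qquad V=U_\mu+W .
\end{equation}
Thus $V$ decreases in $k$ from $N$ to zero. Eliminating $\dot\mu$, we find
\begin{equation}
\partial_tV=|\dot c|\left[\partial_cW(0;c)\,\frac{\varphi_\mu(k)}{\varphi_\mu(0)}-\partial_cW(k;c)\right].
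\label{Vt}
\end{equation}
For $k\le r$ this is nonpositive, while $F[V]=0$. It remains to examine $k>r$.

For $\mu\le1$ we have $f_\mu\ge1/(C\mu)$ on $k\le\sqrt\mu$, and hence $\varphi_\mu(0)\ge1/(C\sqrt\mu)$. Integration over $\mu$ gives $\sqrt\mu\le C(N_c-N_\mu)\le Cc$. Since $\varphi_\mu\le\varphi$, Eq.~(\ref{psi}) implies
\[
\frac{\varphi_\mu(k)}{\varphi_\mu(0)}\le C_1c\left(1+\frac1k\right)\psi ,
\]
where $C_1$ does not depend on $Y$. Equations (\ref{Wc}) and (\ref{Vt}) then give
\begin{equation}
\partial_tV\le|\dot c|\,\psi\left[C_1c\left(1+\frac1k\right)-1+Cr\ln(1/r)\right].
\label{Vt2}
\end{equation}

Because $W'\le0$ and $n_\mu\le n_c$, we have $F[V]\ge LW-(W')^2$. Substituting $W'=c\psi'(1-r/k)$, we obtain
\begin{equation}
hLW=-\lambda c\psi+\frac{cr}{k}\left(\lambda\psi-hx|\psi'|\right).
\end{equation}
By Eq.~(\ref{psi}), the last parenthesis tends to $\lambda/2$ as $k\to0$, and it is at least $(\lambda/4-Ck)\psi$ for all $k$. Hence
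\begin{equation}
hF[V]\ge c\psi\left[-\lambda+\frac{\lambda r}{4k}-C(r+c)\right].
\end{equation}
We subtract Eq.~(\ref{Vt2}) and use $|\dot c|\le2\lambda c$ in its positive terms. The result is
\begin{equation}
hF[V]-\partial_tV\ge\lambda c\psi\left[\left(\frac Y4-2C_1\right)\frac ck+\sqrt c-C\bigl(c+r\ln(1/r)\bigr)\right].
\end{equation}
This is nonnegative if $Y=8C_1$ and $c_0$ is a sufficiently small constant. So $V$ is a subsolution.

Call an initial state {\it hot} if $U(k,0)\ge\min[N,(1+\eta)U_c(k)]$. For small $\delta$, this minimum is itself an admissible initial state. If $c_0\psi\le\eta U_c$, every hot state lies above $V(k,0)$. Rule (a) then gives $U(0^+,t)=N$ for all $t\le\lambda^{-1}\ln(c_0/16\delta)$.

We have proved that, for all sufficiently small $\delta>0$,
\begin{equation}
\begin{array}{c|c|c}
 & t\le t_\delta-C & t\ge t_\delta+C\\ \hline
N=N_c+\delta\ &\ m=0\ \text{for hot states}\ &\ m>0\ \text{for all states}\\
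N=N_c-\delta\ &\ m>0\ \text{for cold states}\ &\ m=0\ \text{for all states}
\end{array}
\label{log}
\end{equation}
On either side, the longest time needed to settle in the equilibrium phase is $\lambda^{-1}\ln(1/|N-N_c|)+O(1)$. In a dilute plasma, Eq.~(\ref{dilute}) shows that the prefactor is $\pi^2T_e/(6\hbar\omega_p)$ Compton times to leading order.

\section{Onset in the presence of absorption}
\label{s8}

Absorption of soft photons is the usual objection to condensation by Compton scattering \cite{ksc}. To include it, we take $h=1$ and write
\begin{equation}
\partial_tn=J[n]'-\gamma(k)(n-n_P),\qquad n_P=\frac{k^2}{e^x-1}.
\label{abs}
\end{equation}
We assume that $\gamma\ge0$ is smooth on $[0,\infty)$ and nonincreasing, with $0<\Gamma\equiv\int_0^\infty\gamma\,dk<\infty$. Inverse bremsstrahlung at low frequency has $\gamma\simeq\gamma_0a^2/x^2$, where $\gamma_0$ is the collision frequency in Compton units. This gives $\Gamma=\pi\gamma_0a/2$. The integral is finite because of the photon mass, since the vacuum dispersion would give $\gamma\propto k^{-2}$.

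Suppose that a solution stays uncondensed on $[0,T]$. By this we mean that $n\ge0$ is smooth for $k>0$, is continuous in time with values in $L^1$, and has no flux through the origin:
\begin{equation}
\frac d{dt}\int_0^kn\,ds=J[n](k)-\int_0^k\gamma(n-n_P)\,ds .
\label{bal}
\end{equation}
We use a moment argument, in the manner of Refs.~\cite{kaplan,toscani}. For any $K>0$, let
\begin{equation}
g(k)=\left(1-\frac kK\right)^2\exp\left(-\frac1\Gamma\int_0^k\gamma\,ds\right),\qquad E=\int_0^Kgn\,dk .
\end{equation}
On $[0,K]$ this weight is convex and decreasing. It obeys $\int_0^K|g'|\,dk=1$, $\gamma g\le\Gamma|g'|$ and $g\le K|g'|/2$.

We integrate Eq.~(\ref{bal}) over a time interval, multiply by $|g'|$, and integrate by parts on $[\epsilon,K]$. The boundary term at $\epsilon$ vanishes along a sequence $\epsilon\to0$, because $D\simeq ak$ and the time integral of $n$ is integrable in $k$. Using $g''\ge0$ and $D'-b\le4x$, we obtain, in time-integrated form,
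\begin{equation}
\dot E\ge\int_0^K|g'|\,(n^2-\Lambda n)\,dk,\qquad\Lambda=4\sqrt{K^2+a^2}+\Gamma .
\end{equation}
Put $u=2E/K$, so that $u\le\int_0^K|g'|\,n\,dk$. Jensen's inequality gives $\dot u\ge(2/K)\,u(u-\Lambda)$ whenever $u>\Lambda$. If $u(0)\ge2\Lambda$, then $u$ diverges no later than $K\ln2/(2\Lambda)$, which contradicts the continuity of $n$ in $L^1$.

Since $g\ge e^{-1}(1-k/K)^2$, a sufficient condition for this is
\begin{equation}
\int_0^K\left(1-\frac kK\right)^2n(k,0)\,dk\ge eK\left(4\sqrt{K^2+a^2}+\Gamma\right).
\label{bright}
\end{equation}
Under this condition, no solution of Eq.~(\ref{abs}) can stay uncondensed up to the time $K/(2\Lambda)$. For $K=a$, it amounts to a brightness temperature near the cut-off above a numerical multiple of $(1+\gamma_0)T_e$.

\section{Conclusions}
\label{s9}

Within the Kompaneets model (\ref{kin}), photon condensation in a plasma is a reversible transition governed by the total photon number. Every initial state converges exponentially to its thermodynamic equilibrium, Eqs.~(\ref{main}) and (\ref{sub}). A single eigenvalue $\lambda$ gives both the optimal relaxation rate of the condensed gas and the logarithmic transition times (\ref{log}). The evaporation rate is limited by Eq.~(\ref{evap}), and a pure subcritical condensate in a dilute plasma attains this limit exactly, Eq.~(\ref{exact}). The threshold and the logarithmic law hold for any smooth correction $h$ bounded above and below.

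These results have the limits of the model. The electron temperature is fixed, and the Fokker-Planck expansion requires $k\gg a(T_e/m_ec^2)^{1/2}$. In a real plasma, $m$ therefore represents the photons accumulated below that scale, and we make no statement about their coherence. Sections \ref{s3}--\ref{s7} neglect absorption, as does the kinetic model of Ref.~\cite{mt}. They apply only on times shorter than the absorption time, which is a severe restriction in dilute plasmas. With absorption, Eq.~(\ref{bright}) excludes an uncondensed evolution, but we have not constructed the subsequent one. That problem, and the optimal relaxation rate below threshold, remain open here.

\end{document}
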